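\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\renewcommand{\emptyset}{\varnothing}

\title{The giant component of the soft random geometric graph at every intensity and every range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

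\begin{abstract}
Take a Poisson process of intensity $\la$ in a cube of side $s$ in $\R^d$, $d\ge2$, and join each pair of points $x,y$ independently with probability $\phi(\|x-y\|)$, where $\phi$ is nonincreasing. We show that as $s\to\infty$ the fraction of vertices in the largest component tends to the percolation probability of the associated random connection model, while the fraction in the second largest tends to zero. Nothing is assumed about the range or the decay of $\phi$, and $\la$ may be critical. It follows that for every integrable $\phi$ the phase transition is continuous, and the critical intensity is the limit of those of the finite-range truncations. The limit theorem can fail for $d=1$. The proof uses the recently established Kozma--Nitzan inequality.

AMS classifications: 60C05, 60D05, 60K35.
\end{abstract}

\section{Introduction and statement of results}

By a \emph{connection function} we mean a nonincreasing function $\phi:[0,\infty)\to[0,1]$. For $x\in\R^d$ we abbreviate $\phi(\|x\|)$ to $\phi(x)$, where $\|\cdot\|$ is the Euclidean norm, and we put $I(\phi):=\int_{\R^d}\phi(x)\,dx\in[0,\infty]$. The truncation of $\phi$ at range $R$ is $\phi_R:=\phi\1_{[0,R]}$. If $\mathcal X\subset\R^d$ is locally finite, $G(\mathcal X,\phi)$ is the random graph on $\mathcal X$ in which the edges $xy$ are present independently with probabilities $\phi(x-y)$.

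Write $\cH_\la$ for a stationary Poisson process of intensity $\la>0$ on $\R^d$, and $\cH_{\la,s}$ for its part in the cube $B(s):=[-s/2,s/2]^d$. Then $G(\cH_\la,\phi)$ is the \emph{random connection model} \cite{MR} and $G(\cH_{\la,s},\phi)$ is the \emph{soft random geometric graph}. The \emph{percolation probability} $\theta(\phi,\la)$ is the probability that the origin $\0$ has an infinite component in $G(\cH_\la\cup\{\0\},\phi)$, and the \emph{critical value} is
\[
\la_c(\phi):=\inf\{\la>0:\theta(\phi,\la)>0\}.
\]
When $d\ge2$ and $0<I(\phi)<\infty$ we have $0<\la_c(\phi)<\infty$; see \cite{MR}. When $I(\phi)=\infty$ all degrees are infinite, so $\theta(\phi,\la)=1$.

List the orders of the components of a finite graph $G$ as $L_1(G)\ge L_2(G)\ge\cdots$, completing the list with zeros. Our main result is the following.

\begin{Theorem}\label{thmain}
Let $d\ge2$. For every connection function $\phi$ and every $\la>0$,
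\[
s^{-d}L_1(G(\cH_{\la,s},\phi))\to\la\theta(\phi,\la),\qquad
s^{-d}L_2(G(\cH_{\la,s},\phi))\to0
\]
as $s\to\infty$, in probability and in $L^p$ for each $p\in[1,\infty)$.
\end{Theorem}

From this we deduce two properties of the infinite model.

\begin{Theorem}\label{thcont}
Let $d\ge2$, $\la>0$ and $0<I(\phi)<\infty$.

(i) If $\la_n\to\la$, and $\phi^{(n)}$ are connection functions with $\int_{\R^d}|\phi^{(n)}-\phi|\to0$, then $\theta(\phi^{(n)},\la_n)\to\theta(\phi,\la)$. In particular $\theta(\phi,\cdot)$ is continuous, and
\[
\theta(\phi,\la_c(\phi))=0 .
\]

(ii) We have $\la_c(\phi_R)\to\la_c(\phi)$ as $R\to\infty$. Moreover, if $\theta(\phi,\la)>0$ then for some finite $R$ and $K$ the restriction of $G(\cH_\la,\phi_R)$ to $\R^2\times[-K,K]^{d-2}$ has an infinite component with positive probability.
\end{Theorem}

The one remaining hypothesis of Theorem \ref{thmain}, on the dimension, cannot be dropped.

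\begin{Proposition}\label{propone}
Let $d=1$ and $\la>0$. There are a connection function $\phi$ with $I(\phi)<\infty$ and $\theta(\phi,\la)>0$, and a sequence $s_k\to\infty$, such that $s_k^{-1}L_1(G(\cH_{\la,s_k},\phi))\to0$ in probability.
\end{Proposition}

For $\phi=\1_{[0,1]}$ and $\la\ne\la_c$, the limits in Theorem \ref{thmain} are in \cite{Penbk}. Penrose \cite{P22} obtained them for $d=2$, both when $\theta(\phi,\la)=0$ and when $\phi$ has finite range and $\la>\la_c(\phi)$. He left open the critical intensity and the case of unbounded range. For finite-range $\phi$ and $\la>\la_c(\phi)$ in $d\ge3$, he later proved a slab theorem of Grimmett--Marstrand type and applied it to the giant component \cite{P25}; see also Faggionato and Hartarsky \cite{FH}. Finer results on component sizes for finite-range $\phi$ are in \cite{LLMS,KP}.

On the lattice, Kozma and Nitzan \cite{KN} showed that $\theta(p_c)=0$ follows from a gluing inequality which they conjectured. That inequality was proved in 2026 by AI systems \cite{Leder,BL,OAI}, and shorter accounts are in \cite{BR,Gou,Jor}. We use it, in the form for hypergraphs, without reproving it. The closest predecessor of Theorem \ref{thcont} is due to Pei \cite{Pei}. He used the inequality to rule out critical percolation for long-range bond percolation on $\Z^d$ with a lattice-symmetric kernel $J$ satisfying $\liminf_n n^d\sum_{\|x\|>n}J(x)=0$. Berger \cite{Berger} had treated kernels bounded below by $c\|x\|^{-\alpha}$ with $\alpha<2d$. These two conditions leave out decay of order $\|x\|^{-2d}$, as well as many irregular kernels; in our continuum setting no such condition is needed. Related lattice results on continuity, truncation and giant components are in \cite{ARPS,HST,MK}. We do use isotropy, and we obtain no rate of convergence.

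The proof has three main steps. First, we show that a cluster which is large inside a region reaches any target that is easy to reach from each part of that region (Proposition \ref{proprelay}). This is modelled on \cite[Lemma 10]{KN} and \cite[Lemma 4.1]{OAI}, which in turn draw on \cite{GM}, and like \cite{Pei} we measure contact by a total edge weight. Those arguments use concentric layers, which long edges can jump over. We use nested random sets instead, and the resulting estimate does not involve the tail of $\phi$. Second, we show that, whatever the tail, there are arbitrarily large balls which an infinite cluster leaves by many edges that do not overshoot far (Proposition \ref{propescape}). Third, a multi-scale argument for a truncated model shows that distant balls are likely to be connected inside $B(s)$. As in \cite{P22}, the conclusion then comes from uniqueness of the infinite component and a moment computation.

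\section{Proof of theorems}

\subsection{Preliminaries}

Until Section \ref{seclast} the intensity $\la$ is fixed, and we write $\cH$ for $\cH_\la$ and $\theta$ for $\theta(\phi,\la)$. For Borel $W\subset\R^d$, let $G(W)$ be the subgraph of $G(\cH,\phi)$ induced by $\cH\cap W$. Let $G_R(W)$ be $G(W)$ with the edges longer than $R$ removed. We write $A\lr A'$ in a graph if some component has a vertex in $A$ and a vertex in $A'$. The set of vertices of $G(W)$ whose component meets $A$ is denoted $\cC(A;W)$.

Let $D_r(x)$ be the closed ball with centre $x$ and radius $r$, let $D_r:=D_r(\0)$, and let $Q_m(x):=x+B(m)$. We use $|\cdot|$ for volume and $\#$ for cardinality. The size of a set $S$ of points will often be measured by
\[
v(S):=\Big|\bigcup_{x\in S}D_1(x)\Big|,
\]
which is increasing, subadditive and invariant under isometries.

We use the Mecke formula \cite{LP} and the following standard facts.
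\begin{itemize}
\item The Harris--FKG inequality holds for $G(\cH,\phi)$ \cite{HLM}. It gives the \emph{square root trick}: if the union of $J$ increasing events has probability more than $1-\eps^J$, then one of them has probability more than $1-\eps$.
\item $G(\cH,\phi)$ is ergodic under translations \cite{MR}. So if an event for $G(\cH\cup\{\0\},\phi)$ has positive probability, then almost surely its translate by $x$ occurs for some $x\in\cH$.
\item If $I(\phi)<\infty$ and $\theta>0$, then almost surely $G(\cH,\phi)$ has exactly one infinite component \cite[Chapter 6]{MR}; see also \cite{CL}.
\end{itemize}

For finite $S\subset\R^d$ put $h_S(y):=1-\prod_{x\in S}(1-\phi(x-y))$. Suppose we condition on $G(W)$, with $W$ bounded, and $S$ is a set of vertices determined by $G(W)$. Then the points of $\cH\setminus W$ with a neighbour in $S$ form a Poisson process on $\R^d\setminus W$ with intensity $\la h_S$. By the monotonicity of $\phi$,
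\begin{equation}\label{hlower}
h_S(y)\ge\tfrac12\min\{1,N\phi(2y)\}\quad\text{if } S\subset D_r,\ \#S\ge N,\ \|y\|>r .
\end{equation}

A \emph{terminal system} $\xi$ consists of a finite set of extra vertices, called terminals, with a number $p_{uu'}\in[0,1]$ for each pair of terminals and a Borel function $h_u:\R^d\to[0,1]$ for each terminal. One terminal is distinguished and denoted $o$. For bounded $W$, the graph $G_R^\xi(W)$ is formed from $G_R(W)$ by adding the terminals, joining $u$ to $u'$ with probability $p_{uu'}$, and joining $u$ to $y\in\cH\cap W$ with probability $h_u(y)$, all independently. We write $\cC$ for the set of Poisson points in the component of $o$, so that $o\lr A$ means $\cC\cap A\neq\emptyset$ when $A\subset\R^d$.

This class of graphs is closed under conditioning. If $U\subset W$ and we condition on $G_R^\xi(W\setminus U)$, or on $G_R(U)$, we get a graph of the same kind on $U$, or on $W\setminus U$ respectively, with the revealed points as new terminals.

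Here is the gluing inequality, as stated and proved in \cite[Proposition 2.1]{OAI}; see also \cite{BL,BR,Jor}.

\begin{Theorem}[Kozma--Nitzan inequality]\label{thKN}
In a finite hypergraph, let the hyperedges be open independently with arbitrary probabilities in $[0,1]$, an open hyperedge connecting all of its nodes. For nodes $o,t$ and a nonempty set $A$ of nodes,
\[
\Pr[o\lr A,\ o\lr t]\ge\Pr[o\lr A]\min_{a\in A}\Pr[a\lr t].
\]
\end{Theorem}

\begin{Corollary}\label{corKN}
In $G_R^\xi(W)$, for any terminal $t$ and nonempty set $A$ of terminals,
\[
\Pr[o\lr A,\ o\nlr t]\le\max_{a\in A}\Pr[a\nlr t].
\]
\end{Corollary}
\begin{proof}
Let $W_i$ be the intersections of $W$ with the dyadic cubes of side $2^{-n}$, discarding those of volume zero. Consider the finite model in which site $i$ is present with probability $1-e^{-\la|W_i|}$, the bond $ij$ has as its probability the mean of $\phi_R(x-y)$ over $W_i\times W_j$, the bond $ui$ has the mean of $h_u$ over $W_i$, and the bond $uu'$ has $p_{uu'}$, all independently. As $n\to\infty$ these means converge in $L^1(W\times W)$ and $L^1(W)$ to the original functions, and the probability that some $W_i$ holds two Poisson points tends to zero. So the finite model can be coupled to agree with $G_R^\xi(W)$ with probability tending to one, and it is enough to treat the finite model.

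We use an incidence construction, as in \cite{OAI}. The nodes are the terminals and the pairs $(i,e)$, where $i$ is a site and $e$ is a bond at $i$. Site $i$ becomes the hyperedge formed by all the nodes $(i,e)$. Bond $e$ becomes the hyperedge formed by its two ends, the end at a site $i$ being $(i,e)$. This preserves connections between terminals. Now subtract both sides of the inequality in Theorem \ref{thKN} from $\Pr[o\lr A]$.
\end{proof}

\subsection{The upper bound and the non-percolating case}

Write $L_{j,s}:=L_j(G(B(s)))$. Let $N_{k,s}$ count the points of $\cH\cap B(s)$ whose component in $G(\cH,\phi)$ has order greater than $k$. Let $\theta_k$ be the probability that the component of $\0$ in $G(\cH\cup\{\0\},\phi)$ has order greater than $k$, so $\theta_k\downarrow\theta$. All our counts are at most $\#(\cH\cap B(s))$, so after division by $s^d$ they are bounded in every $L^p$ for $s\ge1$. Hence the mean ergodic theorem gives
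\begin{equation}\label{ergodic}
s^{-d}N_{k,s}\to\la\theta_k\quad\text{in }L^2 .
\end{equation}
Since $L_{1,s}+L_{2,s}\le N_{k,s}+2k$ for every $k$, it follows that
\begin{equation}\label{upper}
\E\big[(s^{-d}(L_{1,s}+L_{2,s})-\la\theta)^+\big]\to0\quad\text{as }s\to\infty .
\end{equation}
This holds for all $d\ge1$ and all $\phi$, and it settles Theorem \ref{thmain} when $\theta=0$.

\subsection{From large clusters to targets}

An \emph{$m$-cell} is a cube $m(z+[0,1)^d)$ with $z\in\Z^d$. It is essential below that $M$ does not depend on $R$.

\begin{Proposition}\label{proprelay}
Suppose $I(\phi)>0$, and let $\eps\in(0,1)$ and $m>0$. There is a constant $M=M(\eps,m,\phi,\la,d)>0$ with the following property. Let $R\ge1$, let $A$ and $W$ be bounded Borel sets, let $\xi$ be a terminal system, and let $T$ be a random closed set independent of $G_R^\xi(W)$. Suppose that each $m$-cell $Q$ meeting $A$ is contained in $W$ and satisfies
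\begin{equation}\label{relayhyp}
\Pr[Q\nlr T\text{ in }G_R(W)]\le\eps^2 .
\end{equation}
Then in $G_R^\xi(W)$ we have $\Pr[v(\cC\cap A)\ge M,\ o\nlr T]\le11\eps$.
\end{Proposition}

\begin{proof}
Let $Z$ be Poisson with mean $\la m^d$. Fix an integer $k$ so large that
\begin{itemize}
\item[(a)] $\Pr[Z\ge k]\le\eps^2$;
\item[(b)] for every point $a$ of a cell $Q$, the graph with connection function $\phi_1$ on $a$ and $k-1$ independent uniform points of $Q$ is connected with probability at least $1-\eps^2$.
\end{itemize}
To see that (b) holds for large $k$, take $r\in(0,1]$ with $\phi(r)>0$ and cut $Q$ into equal subcubes of diameter at most $r/2$. For some $c>0$, with probability tending to one each subcube gets at least $ck$ points. Given such points, the probability that some two of them in equal or adjacent subcubes have no common neighbour is at most $k^2(1-\phi(r)^2)^{ck-2}$, which tends to zero.

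Put $p:=\Pr[Z=k]$, $\Lambda^*:=4\la m^d/(p\eps)$ and $J:=\lceil e^{\Lambda^*}/\eps\rceil$. Choose $M_1$ with $(1-\eps^J)^{M_1}\le\eps$, and set $M:=(m+2)^dM_1$. Any set $S$ with $v(S)\ge M$ then meets at least $M_1$ cells.

\emph{Step 1.} Let $U_0$ be the union of the cells meeting $A$. Obtain $U_j$ from $U_{j-1}$ by keeping each cell with probability $\eps$, independently of everything else. Let $\cC_j$ be the component of $o$, terminals included, in $G_R^\xi(W\setminus U_j)$. For $y\in U_j$, let $g_j(y)$ be the probability, given $\cC_j$, that a point at $y$ would have a neighbour in $\cC_j$. Put $\Lambda_j:=\la\int_{U_j}g_j$, and let $N_j$ count the points of $\cH\cap U_j$ with a neighbour in $\cC_j$. Given $U_0,\dots,U_j$ and $G_R^\xi(W\setminus U_j)$, the variable $N_j$ is Poisson with mean $\Lambda_j$. Also $N_j=0$ if and only if $\cC\cap U_j=\emptyset$.

Let $B_j:=\{\Lambda_j\le\Lambda^*,\ \cC_j\cap U_{j-1}\ne\emptyset\}$. On $B_j\cap\{N_j=0\}$ the set $\cC$ meets $U_{j-1}$ but not $U_j$, so these events are disjoint for different $j$. Thus $e^{-\Lambda^*}\sum_{j=1}^J\Pr[B_j]\le1$, and we can fix $j\in\{1,\dots,J\}$ with $\Pr[B_j]\le\eps$.

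Suppose that $N_j\ge1$ and $\cC_j\cap U_{j-1}=\emptyset$. Then $\cC_j=\cC_{j-1}$, so $N_{j-1}\ge1$, and all the points counted by $N_{j-1}$ lie in $U_j$. Given the graph and $U_{j-1}$, this has probability at most $\eps$. Finally, $U_j$ is independent of $\cC$, so
\[
\Pr[v(\cC\cap A)\ge M,\ N_j=0]\le(1-\eps^j)^{M_1}\le\eps .
\]
Together these three bounds give
\begin{equation}\label{step1}
\Pr[v(\cC\cap A)\ge M,\ \Lambda_j\le\Lambda^*]\le3\eps .
\end{equation}

\emph{Step 2.} We condition on $U_j=U$ for the rest of the proof, and show that $\Pr[\Lambda_j>\Lambda^*,\ o\nlr T]\le8\eps$. With \eqref{step1} this gives the result.

In each cell $Q\subset U$ holding exactly $k$ Poisson points, select one of these points, $a_Q$, uniformly at random. Let $\cF$ be generated by $T$, $G_R(U)$ and the selections. Call $Q$ \emph{good} if it holds exactly $k$ points and
\[
\Pr[a_Q\nlr T\text{ in }G_R^\xi(W)\mid\cF]\le\eps .
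\]
Condition on $Q$ holding $k$ points with $a_Q=a$. The other $k-1$ points are independent and uniform, so by (a) they can be coupled to contain a Poisson process of intensity $\la$ on $Q$, except with probability $\eps^2$. By \eqref{relayhyp} and (b), the conditional probability that $a_Q\nlr T$ is therefore at most $3\eps^2$. By Markov's inequality,
\begin{equation}\label{notgood}
\Pr[Q\text{ is not good}\mid\#(\cH\cap Q)=k,\ a_Q=a]\le3\eps .
\end{equation}

Let $X$ count the cells $Q\subset U$ holding exactly $k$ points for which $a_Q$ has a neighbour in $\cC_j$, and let $X'$ count those among them that are not good. The $\sigma$-field $\cG$ generated by $G_R^\xi(W\setminus U)$ is independent of $\cF$. Given both $\sigma$-fields, the points $a_Q$ have neighbours in $\cC_j$ independently with probabilities $g_j(a_Q)$. So, given $\cG$, the variable $X$ is a sum of independent Bernoulli variables, with total mean
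\[
\mu:=pm^{-d}\int_Ug_j=p\Lambda_j/(\la m^d),
\]
and $\E[X'\mid\cG]\le3\eps\mu$ by \eqref{notgood}. On $\{\Lambda_j>\Lambda^*\}$ we have $\mu>4/\eps$, and hence
\[
\Pr[X=X'\mid\cG]\le\Pr[X\le\mu/2\mid\cG]+\Pr[X'\ge\mu/2\mid\cG]\le4/\mu+6\eps\le7\eps .
\]

If $X>X'$, then $o$ is connected to $a_Q$ for some good $Q$. Condition on $\cF$, which determines the good cells, and treat the points of $\cH\cap U$ as terminals. Add one more terminal $t$, joined to every Poisson point in $T$. A vertex is connected to $t$ exactly when it was connected to $T$ before $t$ was added. Corollary \ref{corKN}, applied to the set $\{a_Q:Q\text{ good}\}$, gives $\Pr[X>X',\ o\nlr T\mid\cF]\le\eps$. This completes Step 2.
\end{proof}

\subsection{Long edges}\label{seclong}

In this subsection $d\ge1$. Let $\nu(r)$ be the order of the component of $\0$ in $G((\cH\cup\{\0\})\cap D_r,\phi)$. For $x\in\cH$, let $\nu_x(r)$ be the order of the component of $x$ in $G(D_r(x))$. We first show that a cluster which sends out many long edges becomes much larger.

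\begin{Lemma}\label{lemgrow}
For $\beta\in(0,1)$ there is $c_0=c_0(d,\la,\beta)\in(0,1)$, not depending on $\phi$, such that the following holds. If $r\ge1$, $N\ge1$, $K\ge8$ and $r'>Kr$ satisfy
\[
\Pr[\nu(r)\ge N]\ge\beta,\qquad N\int_{Kr<\|z\|\le r'}\phi(z)\,dz\ge K,
\]
then $\Pr[\nu(r)\ge N,\ \nu(r')<c_0KN]\le1/(c_0K)$.
\end{Lemma}
\begin{proof}
Let $\gamma:=\min\{1,\beta/(\la|D_2|)\}$ and
\[
g(y):=\tfrac\gamma2\min\{r^{-d},N\phi(2y)\}\,\1\{2r<\|y\|\le r'/2\}.
\]
Then $\la\int_{D_{2r}(y)}g\le\beta/2$ and $\la\int_{D_{4r}(y)}g\le2^d$ for all $y$. Put
\[
\Gamma:=\la\int g=\la\gamma2^{-d-1}\int_{4r<\|z\|\le r'}\min\{r^{-d},N\phi(z)\}\,dz .
\]
If $N\phi(Kr)\ge r^{-d}$, the last integral is at least $|D_1|(K^d-4^d)\ge|D_1|K/2$. Otherwise it is at least $N\int_{Kr<\|z\|\le r'}\phi\ge K$. So $\Gamma\ge cK$ for some $c=c(d,\la,\beta)>0$.

Condition on the graph in $D_r$, and suppose that the component $S$ of $\0$ there has at least $N$ points. By \eqref{hlower}, $g\le h_S$. Thinning the neighbours of $S$, we can therefore mark the points $y\in\cH\setminus D_r$ independently with probabilities $g(y)$, and independently of the edges among them, in such a way that each marked point has a neighbour in $S$.

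Let $X$ count the marked points $y$ such that $\nu_y(r)\ge N$ and no other marked point lies in $D_{2r}(y)$. For these points the balls $D_r(y)$ are disjoint subsets of $D_{r'}\setminus D_r$, so $\nu(r')\ge XN$. By the Mecke formula, $\E X\ge(\beta-\beta/2)\Gamma$. The conditions on two points more than $4r$ apart are independent, so the bivariate Mecke formula gives $\operatorname{Var}X\le(1+2^d)\Gamma$. By Chebyshev's inequality,
\[
\Pr[X<\beta\Gamma/4]\le16(1+2^d)/(\beta^2\Gamma),
\]
and the lemma follows.
\end{proof}

We shall iterate this. Given $K_0\ge8/c_0$ and $N_0\ge1$, define
\begin{equation}\label{KN}
K_k:=2^kK_0,\qquad N_{k+1}:=c_0K_kN_k .
\end{equation}
Then $N_k\to\infty$ and $K_{k+1}/N_{k+1}\le\frac12K_k/N_k$, so
\begin{equation}\label{geom}
\sum_{i\ge k}K_i/N_i\le2K_k/N_k .
\end{equation}
Suppose that $r_0\ge1$, that $\Pr[\nu(r_0)\ge N_0]\ge\beta+2/(c_0K_0)$, and that for all $k\ge0$,
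\begin{equation}\label{itercond}
r_{k+1}>K_kr_k,\qquad N_k\int_{K_kr_k<\|z\|\le r_{k+1}}\phi(z)\,dz\ge K_k .
\end{equation}
Then Lemma \ref{lemgrow} and induction yield
\begin{equation}\label{iter}
\Pr[\nu(r_k)\ge N_k\text{ for all }k]\ge\Pr[\nu(r_0)\ge N_0]-2/(c_0K_0)\ge\beta .
\end{equation}

As a first application, we reduce non-integrable connection functions to integrable ones.

\begin{Lemma}\label{lemminor}
If $I(\phi)=\infty$ and $\eps\in(0,1/2]$, there is a connection function $\psi\le\phi$ with $I(\psi)<\infty$ and $\theta(\psi,\la)\ge1-\eps$.
\end{Lemma}
\begin{proof}
Take $\beta=1/2$, $r_0=N_0=1$ and $K_0=8/(c_0\eps)$. Given $r_k$, choose $r_{k+1}>K_kr_k$ so large that $m_k:=\int_{K_kr_k<\|z\|\le r_{k+1}}\phi$ exceeds both $K_k/N_k$ and $\int_{\|z\|\le K_kr_k}\phi$. Set
\[
\psi:=\sup_{k\ge0}\frac{K_k}{N_km_k}\,\phi_{r_{k+1}} .
\]
This is a connection function with $\psi\le\phi$ and $I(\psi)\le2\sum_kK_k/N_k<\infty$. It satisfies \eqref{itercond}, so \eqref{iter} gives $\theta(\psi,\la)\ge1-\eps$.
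\end{proof}

The next result takes the place of a hypothesis on the tail of $\phi$.

\begin{Proposition}\label{propescape}
Suppose $I(\phi)<\infty$ and $\theta>0$. There is a sequence $\ell_n\uparrow\infty$ such that for each $\eps>0$ there is $a>0$ with
\[
\liminf_{n\to\infty}\Pr\big[v\big(\cC(D_a;D_{5\ell_n})\setminus D_{\ell_n}\big)\ge M\big]\ge1-\eps\qquad\text{for all }M>0 .
\]
\end{Proposition}
\begin{proof}
Put $\tau(r):=\int_{\|z\|>r}\phi(z)\,dz$ and $\Delta(\ell):=\tau(4\ell)-\tau(8\ell)$. Given $a>0$ and a sequence $\ell_n\uparrow\infty$, write
\[
S_n:=\cC(D_a;D_{\ell_n}),\qquad Z_n:=\#S_n,\qquad Y_n:=\la\int_{\ell_n<\|y\|\le5\ell_n}h_{S_n}(y)\,dy .
\]
Given $G(D_{\ell_n})$, the neighbours of $S_n$ in $D_{5\ell_n}\setminus D_{\ell_n}$ form a Poisson process with intensity at most $\la$ and total mass $Y_n$. The number of $1$-cells that they meet is a sum of independent Bernoulli variables with total mean at least $Y_n(1-e^{-\la})/\la$. So it suffices to find $(\ell_n)$, and events $F_a$ with $\Pr[F_a]\to1$ as $a\to\infty$, such that for each $a$ we have $Y_n\to\infty$ in probability on $F_a$.

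Two estimates hold for any $(\ell_n)$. First, use \eqref{hlower}, and distinguish whether or not $Z_n\phi(4\ell_n)\ge1$, to get
\begin{equation}\label{near}
Y_n\ge\la2^{-d-1}\int_{2\ell_n<\|z\|\le10\ell_n}\min\{1,Z_n\phi(z)\}\,dz\ge c\min\{\ell_n^d,Z_n\Delta(\ell_n)\}
\end{equation}
with $c=c(d,\la)>0$. Second, let $E_a$ be the event that an infinite component of $G(\cH,\phi)$ meets $D_a$, so $\Pr[E_a]\to1$ as $a\to\infty$. If $\ell_n\ge a$ and $S_n$ has no neighbour outside $D_{\ell_n}$, then $E_a$ fails. As $\int_{\|y\|>5\ell_n}h_{S_n}\le Z_n\tau(4\ell_n)$, we get
\[
\Pr[E_a^c\mid G(D_{\ell_n})]\ge\exp(-Y_n-\la Z_n\tau(4\ell_n)).
\]
By L\'evy's zero--one law the left side tends to zero almost surely on $E_a$. Thus
\begin{equation}\label{total}
Y_n+\la Z_n\tau(4\ell_n)\to\infty\quad\text{almost surely on }E_a .
\end{equation}

\emph{Case 1: there are $c'>0$ and $\ell_n\uparrow\infty$ with $\Delta(\ell_n)\ge c'\tau(4\ell_n)$ for all $n$.} This includes every $\phi$ of finite range. By \eqref{near} and \eqref{total}, $Y_n\to\infty$ almost surely on $F_a:=E_a$.

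If Case 1 does not apply, then $\tau$ is everywhere positive and $\tau(2r)/\tau(r)\to1$ as $r\to\infty$. Assume this from now on, and put
\[
q:=\lim_{b\to\infty}\limsup_{r\to\infty}\Pr[\nu(r)\tau(r)\ge b].
\]

\emph{Case 2: $q=0$.} Take $\ell_n=n$. For $n\ge a$ we have $Z_n\le\sum_{x\in\cH\cap D_a}\nu_x(2n)$, so by the Mecke formula
\[
\Pr[Z_n\tau(4n)\ge b^2]\le\Pr[\#(\cH\cap D_a)>b]+\la|D_a|\,\Pr[\nu(2n)\tau(2n)\ge b].
\]
Hence the sequence $Z_n\tau(4n)$ is tight. By \eqref{total}, $Y_n\to\infty$ in probability on $F_a:=E_a$.

\emph{Case 3: $q>0$.} Take $\beta=q/4$ in Lemma \ref{lemgrow}, and $K_0:=\max\{64/c_0^2,2/(c_0\beta)\}$. Choose $r_0\ge1$ such that $\tau(r_0)\le1$, $\Pr[\nu(r_0)\tau(r_0)\ge K_0^2]\ge2\beta$, and $\tau(2r)\ge2^{-1/4}\tau(r)$ for all $r\ge r_0$. The last condition implies
\begin{equation}\label{slow}
\tau(Kr)\ge K^{-1/2}\tau(r)\qquad(K\ge2,\ r\ge r_0).
\end{equation}
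Put $N_0:=K_0^2/\tau(r_0)$, and define $K_k,N_k$ by \eqref{KN}. We construct radii with $r_{k+1}>K_kr_k$ and
\begin{equation}\label{radii}
N_k\tau(r_k)\ge K_k^2,\qquad \tau(K_kr_k)-\tau(r_{k+1})=K_k/N_k .
\end{equation}
Suppose $r_k$ satisfies the first condition, as $r_0$ does. By \eqref{slow}, $N_k\tau(K_kr_k)\ge K_k^{3/2}\ge2K_k$. Since $\tau$ is continuous and tends to zero, some $r_{k+1}>K_kr_k$ satisfies the second condition, and then $\tau(r_{k+1})\ge\tau(K_kr_k)/2$. Therefore
\[
N_{k+1}\tau(r_{k+1})\ge c_0K_k^{5/2}/2\ge4K_k^2=K_{k+1}^2,
\]
and the construction continues.

Now \eqref{itercond} and \eqref{iter} hold. Let $F_a$ be the event that some $x\in\cH\cap D_a$ has $\nu_x(r_k)\ge N_k$ for all $k$. By ergodicity, $\Pr[F_a]\to1$ as $a\to\infty$.

We claim that
\begin{equation}\label{unbdd}
\sup_{k\ge0}\ \sup_{\ell\ge2r_k}N_k\Delta(\ell)=\infty .
\end{equation}
Suppose the supremum were $b<\infty$. The difference $\tau(8r_k)-\tau(K_kr_k)$ is bounded by a sum of at most $\log_2K_k$ terms $\Delta(\ell)$ with $\ell\ge2r_k$. The difference $\tau(r_{k+1})-\tau(8r_{k+1})$ is a sum of three such terms. With \eqref{radii} this gives
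\[
\tau(8r_k)-\tau(8r_{k+1})\le\frac{K_k+b(3+\log_2K_k)}{N_k}\le\frac{(1+b)K_k}{N_k}.
\]
Summing by means of \eqref{geom}, we get $\tau(8r_k)\le2(1+b)K_k/N_k$. But $\tau(8r_k)\ge8^{-1/2}K_k^2/N_k$ by \eqref{slow} and \eqref{radii}. For large $k$ this is a contradiction, so \eqref{unbdd} holds.

As $\Delta$ is bounded, \eqref{unbdd} provides $k_n\to\infty$ and increasing $\ell_n\ge2r_{k_n}$ with $N_{k_n}\Delta(\ell_n)\to\infty$. On $F_a$ we have $Z_n\ge N_{k_n}$ as soon as $r_{k_n}\ge a$. By \eqref{near}, $Y_n\to\infty$ on $F_a$.
\end{proof}

\subsection{Renormalization}

In this subsection and the next we assume that $d\ge2$, $I(\phi)<\infty$ and $\theta>0$. Fix $(\ell_n)$ as in Proposition \ref{propescape}, and put $R_n:=10\ell_n$. Let $W_n(x,y)$ be the closed $12\ell_n$-neighbourhood of the segment $[x,y]$. Let $\delta(m)$ be the probability that no infinite component of $G(\cH,\phi)$ meets $B(m)$, so $\delta(m)\to0$ as $m\to\infty$. The point of the next lemma is that its bound does not depend on $K$.

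\begin{Lemma}\label{lemcorr}
For all $m>0$ and $K>0$,
\[
\limsup_{n\to\infty}\ \sup_{\|x-y\|\le K\ell_n}\Pr\big[Q_m(x)\nlr D_{6\ell_n}(y)\text{ in }G_{R_n}(W_n(x,y))\big]\le\delta(m).
\]
\end{Lemma}
\begin{proof}
Fix $\eta\in(0,1)$. Cover $D_5\setminus D_1$ by $J=J(d)$ balls of radius $1/10$ with centres in $D_5\setminus D_1$. Take $a$ from Proposition \ref{propescape} with $\eps=\frac12(\eta^2/2)^J$. Let $M$ be the constant of Proposition \ref{proprelay} for error $\eta$ and cells of side $2a$. Put $\rho:=\eta/M$, and choose $M'$ with $e^{-\rho M'}\le\eta^2/2$.

Let $n$ be large, and write $\ell=\ell_n$ and $R=R_n$. We may assume that $R\ge1$ and that the cells have diameter at most $\ell/4$. With probability more than $1-(\eta^2/2)^J$ we have $v(\cC(D_a;D_{5\ell})\setminus D_\ell)\ge JM'$. By the subadditivity of $v$, the square root trick and invariance under isometries, there is $\sigma\in[\ell,5\ell]$ such that
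\begin{equation}\label{move}
\Pr\big[v\big(\cC(D_a(w);D_{5\ell}(w))\cap D_{\ell/10}(z)\big)\ge M'\big]>1-\eta^2/2\quad\text{if }\|z-w\|=\sigma .
\end{equation}
Note that no edge of $G(D_{5\ell}(w))$ is longer than $R$.

Let $W=W_n(x,y)$, and work in $G_R^\xi(W)$, where $\xi$ has the single terminal $o$ and $h_o=\1_{Q_m(x)}$. Put $F(u):=\{v(\cC\cap D_{6\ell}(u))\ge M\}$. We claim that
\begin{equation}\label{onestep}
\Pr[F(u)\setminus F(u')]\le12\eta\quad\text{if }u,u'\in[x,y],\ \|u-u'\|\le\ell/4 .
\end{equation}
Let $\Pi$ be an independent Poisson process of intensity $\rho$, and let $T:=D_{6\ell}(u')\cap\bigcup_{z\in\Pi}D_1(z)$. For any finite set $S$,
\begin{equation}\label{ghost}
\Pr[S\cap T=\emptyset]=\exp\big(-\rho\,v(S\cap D_{6\ell}(u'))\big).
\end{equation}
Consider a cell $Q$ meeting $D_{6\ell}(u)$, with centre $w$. Then $\|w-u'\|\le13\ell/2$ and $Q\subset D_{5\ell}(w)\subset W$. Let $z$ be at distance $\sigma$ from $w$ on a ray from $w$ through $u'$. Then $\|z-u'\|=\big|\|w-u'\|-\sigma\big|\le11\ell/2$, so $D_{\ell/10}(z)\subset D_{6\ell}(u')$. Up to a null set $Q$ contains $D_a(w)$, so \eqref{move} and \eqref{ghost} give $\Pr[Q\nlr T\text{ in }G_R(W)]\le\eta^2$.

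Proposition \ref{proprelay} now shows that $\Pr[F(u),\ o\nlr T]\le11\eta$. By \eqref{ghost}, $\Pr[F(u')^c,\ o\lr T]\le\rho M=\eta$. This proves \eqref{onestep}.

The set $\cC\cap D_{6\ell}(x)$ contains $\cC(Q_m(x);D_{5\ell}(x))$, which increases with $\ell$ to the union of the components meeting $Q_m(x)$. Hence $\Pr[F(x)]\ge1-\delta(m)-o(1)$, uniformly in $x$ and $y$. Applying \eqref{onestep} at most $\lceil4K\rceil$ times gives $\Pr[F(y)]\ge1-\delta(m)-12\lceil4K\rceil\eta-o(1)$. Since $F(y)$ implies $Q_m(x)\lr D_{6\ell}(y)$ in $G_R(W)$, and $\eta$ is arbitrary, the lemma follows.
\end{proof}

We now work with a finite range $R$. Call a set \emph{clear} for $(W,\xi)$ if it is contained in $W$ and all the functions $h_u$ vanish on it. Almost surely, the following holds in $G_R^\xi(W)$:
\begin{equation}\label{entry}
\begin{minipage}{0.8\textwidth}
if $D_\rho(x)$ is clear and a path from $o$ enters it, then the first vertex of the path in $D_\rho(x)$ lies outside $D_{\rho-R}(x)$.
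\end{minipage}
\end{equation}
For $r\ge R$ define
\[
e_R(r):=\sup\ \Pr\big[o\lr D_r(x),\ o\nlr D_r(y)\text{ in }G_R^\xi(W)\big],
\]
where the supremum is over all $x,y$ with $\|x-y\|=2r$ and all $(W,\xi)$ for which $D_{3r}(x)$ is clear.

Suppose $x$ and $y$ are joined by a curve of length at most $jr$, where $j$ is a positive integer, and that the closed $5r$-neighbourhood of the curve is clear. Then
\begin{equation}\label{chain}
\Pr[o\lr D_r(x),\ o\nlr D_r(y)]\le2j\,e_R(r).
\end{equation}
Indeed, cut the curve into $j$ arcs of length at most $r$. Between the endpoints of each arc insert a point at distance $2r$ from both, which is possible because $d\ge2$. Then use the union bound over the resulting $2j$ steps.

\begin{Lemma}\label{lemsquare}
There is $c_1=c_1(d)\ge1$ such that $e_R(100r)\le c_1e_R(r)^2$ for all $r\ge R$.
\end{Lemma}
\begin{proof}
Take $x=\0$ and $\|y\|=200r$, and let $D_{300r}$ be clear for $(W,\xi)$. For $\rho\in\{150r,250r\}$, put
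\[
A_\rho:=\{z:\big|\|z\|-\rho\big|\le r/2\},\qquad y_\rho:=\rho y/\|y\| .
\]
Then $D_r(y_\rho)\subset D_{100r}(y)$. The shell $A_\rho$ is covered by a number of balls $D_r(z)$, with $\|z\|=\rho$, that depends only on $d$. Since $d\ge2$, each such $z$ is joined to $y_\rho$ by an arc of length at most $800r$ on the sphere of radius $\rho$. So by \eqref{chain} there is $c=c(d)\ge1$ such that
\begin{equation}\label{shell}
\Pr[o\lr A_\rho,\ o\nlr D_r(y_\rho)\text{ in }G_R^{\xi'}(W')]\le c\,e_R(r)
\end{equation}
whenever the set $\{z:|\|z\|-\rho|\le5r\}$ is clear for $(W',\xi')$.

Suppose that $o\lr D_{100r}$ and $o\nlr D_{100r}(y)$ in $G_R^\xi(W)$. By \eqref{entry}, a path from $o$ to $D_{100r}$ visits $A_{250r}$ before it enters $D_{200r}$, and it also visits $A_{150r}$. So both of the following events occur:
\begin{align*}
E_1&:=\{o\lr A_{250r},\ o\nlr D_r(y_{250r})\text{ in }G_R^\xi(W\setminus D_{200r})\},\\
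E_2&:=\{o\lr A_{150r},\ o\nlr D_r(y_{150r})\text{ in }G_R^\xi(W)\}.
\end{align*}
By \eqref{shell}, $\Pr[E_1]\le c\,e_R(r)$. Now condition on $G_R^\xi(W\setminus D_{200r})$, which determines $E_1$. Its vertices form a terminal system for the domain $D_{200r}$, and $D_{198r}$ is clear for this system. By \eqref{shell} again, the conditional probability of $E_2$ is at most $c\,e_R(r)$. We may take $c_1=c^2$.
\end{proof}

\begin{Proposition}\label{proprenorm}
Let $\eps\in(0,1)$. There exist $m>0$ and $r\ge R>0$, with $B(m)\subset D_r$, such that

(i) $\sum_{k\ge0}e_R(100^kr)\le\eps$;

(ii) $\Pr[Q_m(x)\lr D_r(y)\text{ in }G_R(D_{12r}(x))]\ge1-\eps$ whenever $\|x-y\|=10r$.
\end{Proposition}
\begin{proof}
Put $\eta:=\eps/(22c_1)$, and choose $m$ with $\delta(m)<\eta^2$. Let $M$ be the constant of Proposition \ref{proprelay} for error $\eta$ and cells of side $m$. Choose an even integer $K\ge2$ with $K|D_1|/2\ge M$. Set $R:=R_n$ and $r:=KR$, where $n$ is so large that $R\ge2$, $R\ge2m\sqrt d$, and
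\begin{equation}\label{corrused}
\Pr[Q_m(w)\nlr D_{6\ell_n}(y)\text{ in }G_R(W_n(w,y))]\le\eta^2\quad\text{if }\|w-y\|\le10r .
\end{equation}
This is possible by Lemma \ref{lemcorr}. Part (ii) follows at once.

Let $\|x-y\|=2r$, and let $D_{3r}(x)$ be clear for $(W,\xi)$. If $o\lr D_r(x)$, then by \eqref{entry} the set $\cC$ meets each of the shells
\[
\{z:r+2iR<\|z-x\|\le r+(2i+1)R\},\qquad0\le i<K/2 .
\]
Points in different shells are more than $2$ apart, so $v(\cC\cap D_{2r}(x))\ge M$.

If an $m$-cell with centre $w$ meets $D_{2r}(x)$, then $\|w-y\|\le5r$, and both the cell and $W_n(w,y)$ lie in $D_{3r}(x)\subset W$. So by \eqref{corrused}, Proposition \ref{proprelay} applies with $A=D_{2r}(x)$ and $T=D_r(y)$. It gives $e_R(r)\le11\eta=\eps/(2c_1)$. By Lemma \ref{lemsquare} and induction, $e_R(100^kr)\le2^{-k}\eps/(2c_1)$ for all $k$, and (i) follows.
\end{proof}

\subsection{Connection probability}

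Let $V_s$ and $V_s'$ be uniform on $B(s)$, independent of each other and of $G(\cH,\phi)$.

\begin{Lemma}\label{lemballs}
For each $\eps\in(0,1)$ there is $a>0$ such that
\[
\liminf_{s\to\infty}\Pr[D_a(V_s)\lr D_a(V_s')\text{ in }G(B(s))]\ge1-\eps .
\]
\end{Lemma}
\begin{proof}
Let $c_2=c_2(d)$ be such that $D_{100}$ can be covered by $c_2$ unit balls with centres in $D_{100}$. Take $m,r,R$ from Proposition \ref{proprenorm} with error $\eps':=\eps/(4000+400c_2)$. Put $r_k:=100^kr$ and $e_k:=e_R(r_k)$. Choose $\gamma>0$ so that, with probability at least $1-\eps/2$, the points $V_s,V_s'$ are at distance at least $\gamma s$ from each other and from the complement of $B(s)$. Fix two such points $x,y$. By convexity, all of $[x,y]$ is at distance at least $\gamma s$ from the complement of $B(s)$.

For large $s$, let $\kappa$ be the greatest integer with $100r_\kappa\le\gamma s$. Work in $G_R^\xi(B(s))$, where $\xi$ has the single terminal $o$ and $h_o=\1_{Q_m(x)}$. Write $H_k(u):=\{o\lr D_{r_k}(u)\}$. For $k\le\kappa$, let $u_k$ be the point of $[x,y]$ at distance $10r_k$ from $x$. The $5r_k$-neighbourhood of $[u_k,y]$ is clear, and so is $D_{2r_\kappa}(y)$. We pass from $x$ to $y$ at scales that first increase and then decrease.

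By Proposition \ref{proprenorm}(ii), $\Pr[H_0(u_0)]\ge1-\eps'$. For $k<\kappa$ we have $H_k(u_{k+1})\subset H_{k+1}(u_{k+1})$, so \eqref{chain} gives
\[
\Pr[H_k(u_k)\setminus H_{k+1}(u_{k+1})]\le1980\,e_k .
\]
Since $\|u_\kappa-y\|\le s\sqrt d\le10^4\sqrt d\,r_\kappa/\gamma$, it also gives
\[
\Pr[H_\kappa(u_\kappa)\setminus H_\kappa(y)]\le2\lceil10^4\sqrt d/\gamma\rceil e_\kappa,
\]
which tends to zero as $s\to\infty$. Finally, for $k<\kappa$, cover $D_{r_{k+1}}(y)$ by $c_2$ balls of radius $r_k$ and apply \eqref{chain} to the segments from their centres to $y$. This gives
\[
\Pr[H_{k+1}(y)\setminus H_k(y)]\le200c_2\,e_k .
\]
Adding these bounds and using Proposition \ref{proprenorm}(i), we find that $\Pr[H_0(y)]\ge1-\eps/2-o(1)$, uniformly in $x$ and $y$. The event $H_0(y)$ implies $D_r(x)\lr D_r(y)$ in $G(B(s))$, so we may take $a=r$.
\end{proof}

\begin{Proposition}\label{proptwo}
Let $p_s$ be the probability that $V_s$ and $V_s'$ lie in the same component of $G(\cH_{\la,s}\cup\{V_s,V_s'\},\phi)$. Then $\liminf_{s\to\infty}p_s\ge\theta^2$.
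\end{Proposition}
\begin{proof}
Fix $\eps\in(0,1)$ and take $a$ from Lemma \ref{lemballs}. For distinct $x,y\in\R^d$, realize all graphs as induced subgraphs of $G(\cH\cup\{x,y\},\phi)$. Let $E(x)$ be the event that $x$ has an infinite component in $G(\cH\cup\{x\},\phi)$. Given $G(\cH,\phi)$, the events $E(x)$ and $E(y)$ are independent, and their conditional probabilities are increasing functions of $G(\cH,\phi)$. By the Harris--FKG inequality, $\Pr[E(x)\cap E(y)]\ge\theta^2$.

For $b>a$, let $U_b(x)$ be the event that $x$ is connected, in $G((\cH\cup\{x\})\cap D_b(x),\phi)$, to every point of $\cH\cap D_a(x)$ whose component in $G(\cH,\phi)$ is not contained in $D_b(x)$. The degree of $x$ is finite, so on $E(x)$ it has a neighbour in the unique infinite component of $G(\cH,\phi)$. Since $\cH\cap D_a(x)$ is finite, almost surely on $E(x)$ the event $U_b(x)$ occurs for all large $b$. Fix $b$ with $\Pr[E(x)\setminus U_b(x)]\le\eps$; this probability does not depend on $x$.

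Suppose that $D_b(x)\cup D_b(y)\subset B(s)$ and $\|x-y\|>2b$. The pair $(V_s,V_s')$ has these properties with probability tending to one. If $U_b(x)$ and $U_b(y)$ occur, and $D_a(x)\lr D_a(y)$ in $G(B(s))$, then $x$ and $y$ are connected within $B(s)$. Hence $\liminf p_s\ge\theta^2-3\eps$.
\end{proof}

\subsection{The giant component and its consequences}\label{seclast}

\begin{proof}[Proof of Theorem \ref{thmain}]
It is enough to prove that
\begin{equation}\label{lower}
\liminf_{s\to\infty}s^{-d}\,\E L_{1,s}\ge\la\theta .
\end{equation}
Indeed, \eqref{upper} and \eqref{lower} imply that $s^{-d}L_{1,s}\to\la\theta$ in $L^1$, and then \eqref{upper} gives $s^{-d}L_{2,s}\to0$ in $L^1$. Convergence in $L^p$ follows because all moments are bounded. We may assume $\theta>0$.

Suppose first that $I(\phi)<\infty$. By the Mecke formula, $\E\sum_jL_{j,s}(L_{j,s}-1)=\la^2s^{2d}p_s$. Separating the components of order greater than $k$ from the others, we have
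\[
\sum_jL_{j,s}^2\le L_{1,s}N_{k,s}+k\,\#\cH_{\la,s}.
\]
Divide by $s^{2d}$ and take expectations. Proposition \ref{proptwo}, \eqref{ergodic} and the Cauchy--Schwarz inequality yield
\[
\la^2\theta^2\le\la\theta_k\liminf_{s\to\infty}s^{-d}\,\E L_{1,s}.
\]
Letting $k\to\infty$ gives \eqref{lower}.

If $I(\phi)=\infty$, take $\psi$ from Lemma \ref{lemminor}. We can realize $G(\cH_{\la,s},\psi)$ as a subgraph of $G(\cH_{\la,s},\phi)$. By the case already proved, the left side of \eqref{lower} is at least $\la(1-\eps)$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcont}]
Write $\theta^{(n)}:=\theta(\phi^{(n)},\la_n)$. Under the hypotheses of (i), the law of the graph in any bounded region converges in total variation.

Let $S$ be the component of $\0$ in $G((\cH_\la\cup\{\0\})\cap D_r,\phi)$. The probability that the whole component of $\0$ lies in $D_r$ is $\E\exp(-\la\int_{\|y\|>r}h_S(y)\,dy)$. Replacing $\phi$ by $\phi^{(n)}$ in $h_S$ changes the integral by at most $\#S\int|\phi^{(n)}-\phi|$, so this probability is continuous along our sequence. Its supremum over $r$ is $1-\theta$. Therefore $\limsup\theta^{(n)}\le\theta$.

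For the reverse inequality, assume $\theta>0$ and let $\eps\in(0,1)$. Put $N:=(1-\eps)\la\theta s^d$. Call $z\in\Z^d$ \emph{open} if the graph in $Q_s(sz)$ has a component of order more than $N$, and the graph in $Q_{3s}(sz)$ has at most one such component. If two neighbouring sites $z,z'$ are open, then the large components in $Q_s(sz)$ and $Q_s(sz')$ are connected within $Q_{3s}(sz)$.

Sets of sites at $\ell^\infty$-distance at least $3$ from each other are independent. So by \cite{LSS} there is $p<1$, depending only on $\eps$ and $d$, with the following property: if each site is open with probability more than $p$, then with probability at least $1-\eps$ there is an infinite open path from $\0$ in $\Z^2\times\{0\}^{d-2}$. By Theorem \ref{thmain} we can fix $s$ such that $\Pr[\0\text{ is open}]>p$. With $s$ and $N$ unchanged, this stays true in the model $(\phi^{(n)},\la_n)$ for all large $n$. In that model, with probability at least $1-\eps$, more than $N$ points of $B(s)$ lie in an infinite component. The Mecke formula then gives
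\[
\la_n\theta^{(n)}s^d\ge(1-\eps)^2\la\theta s^d ,
\]
so $\liminf\theta^{(n)}\ge\theta$. Since $\la_c(\phi)>0$ and $\theta(\phi,\cdot)$ vanishes on $(0,\la_c(\phi))$, it vanishes at $\la_c(\phi)$ too. This proves (i).

For (ii), take $\phi^{(n)}=\phi_n$, the truncation at range $n$, and $\la_n=\la$. The infinite component constructed above uses only points of $\R^2\times[-3s/2,3s/2]^{d-2}$, which gives the statement about slabs. It also shows that $\limsup_R\la_c(\phi_R)\le\la$ for each $\la>\la_c(\phi)$. Since $\la_c(\phi_R)\ge\la_c(\phi)$ for all $R$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propone}]
When $d=1$, the process $\cH_\la$ has arbitrarily long gaps on both sides of $\0$, so $\theta(\1_{[0,R]},\la)=0$ for every $R$. Put $R_1:=2$. Given $R_k$, use \eqref{upper} to choose $s_k\ge k$ with
\[
\Pr\big[L_1(G(\cH_{\la,s_k},\1_{[0,R_k]}))>s_k/k\big]\le1/k,
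\]
and set $R_{k+1}:=\max\{2R_k,ks_k^2\}$. Then $\chi:=\sum_kR_k^{-1}\1_{[0,R_k]}$ is a connection function with $I(\chi)=\infty$. Lemma \ref{lemminor} supplies a connection function $\phi\le\chi$ with $I(\phi)<\infty$ and $\theta(\phi,\la)\ge1/2$.

Beyond $R_k$ we have $\phi\le2/R_{k+1}$. So the probability that $G(\cH_{\la,s_k},\phi)$ has an edge longer than $R_k$ is at most $2\la^2s_k^2/R_{k+1}\le2\la^2/k$. It follows that
\[
\Pr[L_1(G(\cH_{\la,s_k},\phi))>s_k/k]\le(1+2\la^2)/k ,
\]
which tends to zero.
\end{proof}

\end{document}
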